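\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={160mm,230mm},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Obs}[Thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
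\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Binomials in positive and mixed characteristic]{Desingularization of binomials in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that finitely many binomials over a perfect field of any characteristic acquire normal crossings after one normalized pullback of a fantastack. The numbers of charts and divisors are bounded in terms of the dimension and the number of binomials. This removes the problematic primes from a theorem of Abramovich and Schober. We then construct a log resolution, by a regular scheme, of every binomial ideal over a field or an excellent Dedekind domain, with arbitrary coefficients and without extending the base. Excellence is necessary. Finally, complements of binomial arrangements have log smooth reduction over an explicit radical extension, in every residue characteristic.
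\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Abramovich and Schober \cite{AS} used toric Artin stacks to desingularize binomials over an algebraically closed field, with a complexity that does not depend on the exponents. They left two cases open: simultaneous normal crossings at certain primes, and binomials over the ring of integers of a $p$-adic field. We treat both.

\subsection{Setup: binomials}
Let $R$ be a field or a Dedekind domain, with fraction field $K$. We consider binomials
\begin{equation}\label{Eq:binomial}
f_j=\alpha_jx^{A_j}-\alpha'_jx^{B_j}\in R[x_1,\dots,x_m],\qquad j=1,\dots,a,
\end{equation}
with $\alpha_j,\alpha'_j\neq0$ and $A_j\neq B_j$. Put $v_j=A_j-B_j$ and $\lambda_j=\alpha_j'/\alpha_j$. When we speak of ideals, monomials $\alpha_jx^{A_j}$, including constants, also count as binomials; for these we put $\alpha_j'=0$ and $B_j=A_j$.

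\subsection{Problematic primes}
Over an algebraically closed field of characteristic $p$, \cite[Theorem A]{AS} turns $V(f_1\cdots f_a)$ into an arrangement of smooth hypersurfaces on a fantastack. If $p$ avoids a finite set $\cE$ determined by the exponents, the intersections are clean, and the blow-ups of \cite{Hu,Li} then give normal crossings. The case $p\in\cE$ is raised in \cite[Remark 1.7(4)]{AS}. In mixed characteristic the method also needs the $\lambda_j$ to be units \cite[Section 5.1]{AS}.

\subsection{Key ingredient: a group of small translations}
We embed $\IA^m$ in $\IA^{m+a}$ as the graph of $(f_1,\dots,f_a)$, modify $\IA^{m+a}$ by a fantastack, and normalize the proper transform. Translations by elements of the torus that are sufficiently close to $1$ preserve the orders of vanishing of all $f_j$. They form a \emph{smooth} group scheme, at every prime, and its orbits are as large as possible. It is therefore enough to understand the generic points of the strata.

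\subsection{Main result on arrangements of binomials}

\begin{MainThm}[See Theorem~\ref{Thm:A}]\label{Main:A}
Let $f_1,\dots,f_a$ be binomials in $m$ variables over a perfect field $K$ of any characteristic $p\geq0$. Put
\[
n=m+a,\qquad h=3a+\binom a2\sum_{i=0}^{m-1}\binom{a-2}{i}.
\]
There are a fan $\Sigma_{f,p}$, cut out of $\IR^n_{\geq0}$ by at most $h$ hyperplanes, and an integer $N\geq1$, both given explicitly by $p$ and the exponents, with the following property.

Let $\Sigma$ be any subdivision of $\Sigma_{f,p}$, and let $\beta$ be the matrix whose columns are $N$ times the primitive generators of its rays. Let $\cY$ be the normalized proper transform of the graph of $(f_1,\dots,f_a)$ under $\cF_{\Sigma,\beta}\to\IA^n$. Then $\cY$ is smooth, and the reduced preimage of $V(x_1\cdots x_mf_1\cdots f_a)$ is a simple normal crossings divisor on $\cY$.

For $\Sigma=\Sigma_{f,p}$, the stack $\cY$ has at most $2^h$ affine charts, and the divisor is a union of at most $\binom{n+h}{n-1}$ smooth divisors, along each of which all $x_i$ and $f_j$ have constant order.
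\end{MainThm}

Thus the process has combinatorially bounded complexity in the sense of \cite{AS}, uniformly in $p$.

\subsection{Main result on binomial ideals}
A \emph{log resolution} of a nonzero ideal $I\subset R[x_1,\dots,x_m]$ is a projective birational morphism $Y\to\IA^m_R$, which is an isomorphism outside $V(I)$, such that $Y$ is a regular scheme and $I\cO_Y$ is the ideal of a divisor with simple normal crossings support.

\begin{MainThm}[See Theorem~\ref{Thm:B} and Proposition~\ref{Prop:converse}]\label{Main:B}
Let $R$ be a field or an excellent Dedekind domain. Every nonzero ideal of $R[x_1,\dots,x_m]$ generated by products of binomials has a log resolution.

Conversely, a Dedekind domain over which all nonzero binomial ideals have log resolutions is excellent.
\end{MainThm}

This applies to $\IZ$, to the rings of integers of $p$-adic fields, and to imperfect fields and residue fields.

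\subsection{Main result on reduction}

\begin{MainThm}[See Theorem~\ref{Thm:C}]\label{Main:C}
Let $R$ be an excellent discrete valuation ring, and let $U$ be the complement of $V(x_1\cdots x_mf_1\cdots f_a)$ in $\IA^m_K$. Let $e\geq1$ be a common multiple of the nonzero minors of the matrix $(v_1,\dots,v_a)$. Suppose that the polynomials $T^e-\lambda_j$ are products of linear factors over $K$. Then $U$ is a dense open subset of a regular projective $R$-scheme $Y$ such that $Y\setminus U$ is a simple normal crossings divisor and $(Y,Y\setminus U)$ is log smooth over $R$.
\end{MainThm}

\subsection{Remarks}
\begin{enumerate}
\item Theorem~\ref{Main:A} needs no subsequent blow-ups, so it strengthens \cite[Theorem A]{AS} for $p\notin\cE$ as well. The smooth divisors in it may be disconnected, as $x^d-1$ shows they must be.
\item Triangulating $\Sigma_{f,p}$ without new rays makes $\cY$ proper over $\IA^m$. Its stabilizers are then finite and diagonalizable, but possibly nonreduced.
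\item In mixed characteristic the number of divisors cannot be bounded in terms of $m$ and $a$; see Example~\ref{Ex:unbounded}.
\item By the combinatorial part of the semistable reduction theorem \cite{KKMS,ALT}, a log smooth model becomes semistable after a ramified base change and a toroidal modification. So Theorem~\ref{Main:C} gives potentially semistable reduction for all binomial arrangements.
\item We do not prove that the morphism in Theorem~\ref{Main:B} can be taken to be a sequence of blow-ups in regular centers, or an isomorphism at the normal crossings points of $V(I)$. Its construction uses a compactness argument and gives no bounds.
\end{enumerate}

\subsection{Prior work}
Apart from \cite{AS}, binomial varieties over fields are desingularized in \cite{GPT,Teissier,BM,Blanco}, and models of complex toric arrangements are built in \cite{DG}. Resolution of arithmetic schemes is known in dimension three \cite{CP}. General resolution in positive characteristic has recently been announced: see the sketch \cite{PS} for large characteristic, the formalization project reported there, and the preprint \cite{Tian}. We have not checked these and do not use them. Principalization over perfect fields would cover that case of Theorem~\ref{Main:B}, but it does not provide the bounds of Theorem~\ref{Main:A} or the statements in mixed characteristic.

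Several of our tools have known origins. Re-embedding followed by a toric modification is Teissier's method \cite{Teissier}, and the smoothness in Proposition~\ref{Prop:split} is a normalized form of Tevelev's sch\"on condition \cite{Tevelev}. Fantastacks \cite{GS} serve as multi-weighted blow-ups in \cite{AQ}. Our groups are products of the models of $\IG_m$ studied in \cite{WW}, in a basis found as in the diagonalization of $p$-adic norms \cite{GI}. Proposition~\ref{Prop:torify} is a variant of torification \cite{AdJ,AT}. Lemma~\ref{Lem:uniformize} is a variant of the uniformization of Abhyankar valuations \cite{KK,Temkin}, and like those results it rests on Kuhlmann's stability theorem \cite{Kuhlmann}. We prove the variants that we need.

\subsection{Summary}
Section~\ref{Sec:basics} recalls toroidal schemes, and Section~\ref{Sec:fans} attaches modifications to fans. The group is constructed in Section~\ref{Sec:group}. Theorems~\ref{Main:A} and~\ref{Main:C} are proved in Section~\ref{Sec:simultaneous}. Section~\ref{Sec:generic} deals with generic points of strata, and Theorem~\ref{Main:B} follows in Section~\ref{Sec:ideals}.

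\section{Basics on toroidal schemes}\label{Sec:basics}

Except in Proposition~\ref{Prop:converse}, the ring $R$ is excellent. For integral schemes of finite type over $R$, normalizations are thus finite and the dimension formula holds.

A \emph{monoid} is a finitely generated saturated submonoid $P$ of a lattice. We write $P^\times$ for its units and $P^+=P\setminus P^\times$.

\begin{Def}[{\cite[2.1]{Kato}}]
Let $O$ be a noetherian local domain and $D\subset\Spec O$ a closed subset. A \emph{chart} for $(O,D)$ is a multiplicative map $P\to O\setminus\{0\}$, $p\mapsto\chi^p$, such that $\chi^p$ is a nonunit for $p\in P^+$, the ring $O/P^+O$ is regular of dimension $\dim O-\rk(P^\gp/P^\times)$, and the complement of $D$ is the locus where all $\chi^p$ are invertible. A pair $(Y,D)$ is \emph{toroidal at $y$} if $\cO_{Y,y}$ has a chart for $D$.
\end{Def}

One can always arrange $P^\times=0$. We use the following facts.
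\begin{enumerate}
\item[(T1)] A ring with a chart is normal. Every element of $\Frac O$ that is invertible outside $D$ is a unit times $\chi^p$, with $p\in P^\gp$ unique modulo $P^\times$ \cite[4.1, 11.6]{Kato}.
\item[(T2)] A chart induces charts at all points of $\Spec O$ and of smooth $O$-schemes. If $P\subset Q$ and $Q^\gp/P^\gp$ is torsion free, then $Q$ induces charts at all points of $O\otimes_{\IZ[P]}\IZ[Q]$, which is a normal domain \cite[7.1, 8.2]{Kato}.
\item[(T3)] If $P=P_1\oplus\IN^k$, then $P_1$ is a chart for the smaller divisor that it defines. Indeed, the maximal ideal of $O/P_1^+O$ has $\dim O-\rk(P_1^\gp/P_1^\times)$ generators, and by \cite[2.3]{Kato} the ring has at least this dimension.
\item[(T4)] An everywhere toroidal pair becomes a regular scheme with simple normal crossings boundary after the normalized blow-up of an ideal that is locally generated by monomials $\chi^p$. If $O$ is regular, then $P/P^\times$ is free \cite[Section 5]{Niziol}.
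\end{enumerate}

On a scheme of finite type over $R$, a chart at $y$ induces charts in a neighborhood of $y$. To see this, extend $\chi$ to a neighborhood and stratify it by the faces of $P$. The points where a stratum is singular or has the wrong codimension form a constructible set. By (T2) this set contains no generization of $y$, so its closure misses $y$. In particular, \emph{the toroidal locus is open}, and an everywhere toroidal pair is a log regular scheme.

\begin{Lem}\label{Lem:translate}
Let $Z$ be a normal noetherian scheme with a divisor $D$. Let $W\subset\IA^k_Z$ be an open subset containing the zero section, with projection $\pr$. Let $\act\colon W\to Z$ be a smooth morphism which is the identity on the zero section and satisfies $\act^{-1}(D)=\pr^{-1}(D)$. For $y\in Z$, let $w$ be the generic point of $\pr^{-1}(y)$. Then $y'=\act(w)$ is a generization of $y$. If $(Z,D)$ is toroidal at $y'$, it is toroidal at $y$.
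\end{Lem}

We call $y'$ the \emph{generic translate} of $y$.

\begin{proof}
The point $w$ specializes to the origin of its fiber, which gives the first claim. By (T2) there is a chart $\chi\colon P\to\cO_{W,w}$. For $p\in P^\gp$, the divisor of $\chi^p$ is the pullback of a Weil divisor supported on $D$, and the latter is principal at $y$ by faithful flatness. After changing $\chi$ by units on a basis of $P^\gp$, we may therefore assume $\chi(P)\subset\cO_{Z,y}$. Now $\cO_{W,w}$ is the localization of a polynomial ring over $\cO_{Z,y}$ at the extended maximal ideal. This operation changes neither the dimension nor the regularity of a quotient of $\cO_{Z,y}$. Hence $\chi$ is a chart at $y$.
\end{proof}

\section{Modifications associated to fans}\label{Sec:fans}

\subsection{Setup: the schemes $Y_\Sigma$ and $Z$}\label{Sec:YZ}
Let $X$ be an integral scheme, dominant and of finite type over $R$, with function field $F$. Let $\cI_1,\dots,\cI_n$ be nonzero ideals on $X$. A \emph{fan} will be a rational subdivision $\Sigma$ of $\IR^n_{\geq0}$. We view elements of $\IQ^n$ as linear forms on $\IR^n$.

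Choose local generators $s_i$ of the $\cI_i$ on the blow-up of $\cI_1\cdots\cI_n$. The normalizations of the rings $\cO[s^\mu:\mu\in\sigma^\vee\cap\IZ^n]$, for $\sigma\in\Sigma$, glue to a proper birational morphism
\[
Y=Y_\Sigma\longrightarrow X.
\]
It is projective if $\Sigma$ is cut out by hyperplanes, and every fan has such a subdivision. The boundary $D\subset Y$ is the zero set of $s_1\cdots s_n$. Each $y\in Y$ lies over the torus orbit of a cone $\tau(y)\in\Sigma$. For $\mu\in\IZ^n$ nonnegative on $\tau(y)$ we have
\begin{equation}\label{Eq:cone}
s^\mu\in\cO_{Y,y},\quad\text{and $s^\mu$ is a unit if and only if $\mu$ vanishes on $\tau(y)$.}
\end{equation}

Fix $N\geq1$ and put $\Lambda=\frac1N\IZ^n$. Let $F[\Lambda]$ be the group algebra, with basis $t^\ell$ and fraction field $F(\Lambda)$. Define
\[
\cJ_\ell=\{b\in F: b^N\in s^{N\ell}\cO_Y\},\qquad
\cB=\bigoplus_{\ell\in\Lambda}\cJ_\ell\,t^{-\ell},\qquad Z=\Spec_Y\cB.
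\]
The $\cJ_\ell$ are divisorial fractional ideals. The elements $\epsilon^\mu=s^\mu t^{-\mu}$, $\mu\in\IZ^n$, are units of $\cB$. Moreover, $\cB$ is the integral closure of $\cO_Y[\epsilon_1^{\pm1},\dots,\epsilon_n^{\pm1}]$ in $F(\Lambda)$: this closure is a graded subring of $F[\Lambda]$, and a homogeneous element belongs to it exactly when its $N$-th power does. Thus $Z$ is normal and, locally on $Y$, finite over $Y\times\IG_m^n$.

The boundary of $Z$ is the preimage of $D$, that is, the zero set of $t^{(1,\dots,1)}$. Points of $Z$ inherit their cones from $Y$, and \eqref{Eq:cone} holds on $Z$ for the elements $t^\ell$.

\begin{Lem}\label{Lem:ascend}
If $Y_\Sigma$ is toroidal at $y$, then $Z$ is toroidal at all points over $y$. So is $Y_{\Sigma'}$, for every subdivision $\Sigma'$ of $\Sigma$.
\end{Lem}

\begin{proof}
Let $P$ be a chart at $y$. By (T1) we may take the $s_i$ to be monomials. Both schemes are then obtained by adjoining monomials, with exponents in $P^\gp\oplus\Lambda$ and $P^\gp$ respectively, and taking the integral closure. Apply (T2) to the saturation of the resulting set of exponents.
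\end{proof}

\subsection{Passing from $Z$ to a modification of $Y$}
For $y\in Y$, the homogeneous nonunits of $\cB_y$ span a prime ideal $\fn$, since $\cO_{Y,y}$ is local and $\Lambda$ is torsion free. Let $\tilde y\in Z$ be the corresponding point. It lies over the generic point of $y\times\IG_m^n$, so going down gives $\dim\cO_{Z,\tilde y}=\dim\cO_{Y,y}$.

\begin{Obs}\label{Obs:graded}
Let $G\subset F[\Lambda]$ be a graded subring, $\fn$ a graded prime and $\fa$ a graded ideal. If a homogeneous $b\in F[\Lambda]$ lies in $\fa G_\fn$, then $cb\in\fa$ for some \emph{homogeneous} $c\in G\setminus\fn$, because the ideal $\{c:cb\in\fa\}$ is graded. For $G=\cB_y$ and $\fn$ as above, this says that $b\in\fa$.
\end{Obs}

\begin{Prop}\label{Prop:torify}
Suppose that $Z$ is toroidal at $\tilde y$ for every $y\in Y$. Let $Y'$ be the normalized blow-up of the product of the ideals $\cJ_\ell$, $\ell\in\Lambda\cap[0,1)^n$. Then $Y'$ is toroidal with respect to the preimage of $D$.
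\end{Prop}

\begin{proof}
Fix $y$, and write $O=\cO_{Y,y}$ and $B=\cB_y$.

\emph{Step 1: a homogeneous chart.} Take a chart $\chi\colon P\to B_\fn$ with $P^\times=0$. The boundary components are defined by graded primes, so the fractional ideal $\chi^pB_\fn$ has a homogeneous generator. Adjusting $\chi$ on a basis of $P^\gp$, we make all $\chi^p$ homogeneous. Choose homogeneous elements $z_1,\dots,z_k\in\fn$ giving regular parameters of $B_\fn/P^+B_\fn$. Extend $\chi$ to $P'=P\oplus\IN^k$ by sending the basis vector $e_i$ to $z_i$. By Observation~\ref{Obs:graded},
\[
\chi(P')\subset B,\qquad \fn=P'^+B,\qquad\text{and}\qquad \rk P'=\dim O.
\]
By (T1) there is a homomorphism $\kappa\colon\Lambda\to P^\gp$ such that $t^\ell/\chi^{\kappa(\ell)}$ is a homogeneous unit of $B$.

Let $B'$ be the $O$-algebra generated by $\chi(P')$ and the homogeneous units. Then $B$ is finite over $B'$, and $B=B'+P'^+B$. The graded Nakayama lemma gives $B=B'$.

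\emph{Step 2: a chart on $Y$ for a larger divisor.} The degrees of the homogeneous units form a lattice $L$ with $\IZ^n\subset L\subset\Lambda$. Choose a homogeneous unit of each degree in $L$, multiplicatively. Let $\Gamma\subset P'^\gp$ be the subgroup, of finite index, of those $q$ with $\deg\chi^q\in L$. For $q\in\Gamma$, let $\chi_0^q\in F$ be the quotient of $\chi^q$ by the chosen unit of the same degree. Put
\[
Q=\Gamma\cap P',\qquad Q_\ell=\Gamma\cap(\kappa(\ell)+P').
\]
By Step 1, the maximal ideal of $O$ is generated by $\chi_0(Q^+)$, and $\cJ_{\ell,y}$ is generated by $\chi_0(Q_\ell)$. So $Q$ is a chart for $O$, for a divisor containing $D$.

The dual cone $\sigma$ of $Q$ is the product of the dual cone of $P$ and the cone $\sigma_0$ spanned by the coordinate functions $\phi_1,\dots,\phi_k$ of $\IN^k$. The element $\kappa(1,\dots,1)$ is interior to $P$, as it cuts out the whole boundary of $Z$. Its zero set in $\sigma$ is therefore $\sigma_0$.

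\emph{Step 3: removing the extra components.} Let $y'\in Y'$ lie over $y$. For each $\ell\in\Lambda\cap[0,1)^n$ choose $q_\ell\in Q_\ell$ whose monomial generates $\cJ_\ell\cO_{Y',y'}$. By (T2) we get a chart $Q'$ at $y'$ as follows: saturate the monoid generated by $Q$ and the sets $Q_\ell-q_\ell$, then invert the elements that are units at $y'$. Its dual cone $\sigma'$ belongs to the coarsest subdivision of $\sigma$ on which all functions $w\mapsto\min w(Q_\ell)$ are linear.

These functions vanish on $\sigma_0$, because $\Gamma$ has finite index and so meets $\kappa(\ell)+P$. Hence $\sigma_0$ is not subdivided. The rays of $\sigma'$ whose divisors do not lie over $D$ are thus among the $\phi_i$. By (T3), it suffices to show that each $\phi_i\in\sigma'$ splits off a factor $\IN$ of $Q'$.

Suppose $\phi_i\in\sigma'$. Then $\phi_i(q_\ell)=0$ for all $\ell$. Choose $\ell\equiv-\deg z_i$ modulo $\IZ^n$. Then $e_i+\kappa(\ell)\in Q_\ell$, so
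\[
\zeta=e_i+\kappa(\ell)-q_\ell\in Q',\qquad\phi_i(\zeta)=1.
\]
Consider the projection of $\Gamma$ given by
\[
q\longmapsto q-\phi_i(q)\zeta=\bigl(q-\phi_i(q)e_i\bigr)+\phi_i(q)\bigl(q_\ell-\kappa(\ell)\bigr).
\]
Since $q_\ell-\kappa(\ell)\in P'$, it preserves $Q$ and every $Q_{\ell'}$. It fixes every $q_{\ell'}$ and every unit of $Q'$. It therefore preserves $Q'$, and $Q'=\IN\zeta\oplus(Q'\cap\ker\phi_i)$. The other rays of $\sigma'$ vanish on $\zeta$, so these factors split off simultaneously.
\end{proof}

\section{Binomial hypersurfaces: the group of small translations}\label{Sec:group}

\subsection{Subdivisions associated to binomials}
In this section $R$ is a field or a discrete valuation ring, and $\varpi\in R$ is nonzero. We work in an orthant with coordinates
\[
\xi_0,\quad\xi=(\xi_1,\dots,\xi_m),\quad\eta_1,\dots,\eta_a,
\]
attached to $\varpi$, the $x_i$ and the $f_j$. In Section~\ref{Sec:ideals} there will be one more coordinate.

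If $\varpi$ is not a unit, put $o(\alpha)=(\ord\alpha/\ord\varpi)\,\xi_0$ for $\alpha\in K^\times$. If $\varpi$ is a unit, put $o(\alpha)=0$; in this case we assume that the $\alpha_j$ and the binomial coefficients in \eqref{Eq:psi} below are units. Set
\[
\ell_j=o(\alpha_j)+\langle A_j,\xi\rangle,\qquad\omega_j=\eta_j-\ell_j.
\]
The form $\omega_j$ measures the cancellation between the two terms of $f_j$.

Let $M=\IZ^m$. Call $J\subset\{1,\dots,a\}$ \emph{independent} if the $v_j$, $j\in J$, are linearly independent, and let $M_J$ be the saturation of their span in $M$. For $v_j\notin M_J$, let $d=d(J,j)$ be the largest integer dividing the image of $v_j$ in $M/M_J$. Define a piecewise linear function by
\begin{equation}\label{Eq:psi}
\psi_{J,j}=\max\Bigl(0,\ \max_i\ \frac1i\Bigl(\omega_j-o\tbinom di\Bigr)\Bigr),
\end{equation}
where $i$ runs over the integers $1\leq i\leq d$ with $\binom di\neq0$ in $R$.

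\begin{Def}
The pair $(\Sigma,N)$ is \emph{adapted} if all $o(\alpha_j)$ and $o\binom di$ lie in $\Lambda$ and, on each cone of $\Sigma$ and for each independent $J$, the functions $\psi_{J,j}$ agree with elements of $\Lambda$ and are totally ordered.
\end{Def}

Adapted pairs exist, and they stay adapted when $\Sigma$ is subdivided or $N$ is replaced by a multiple. Fix one, and a cone $\tau\in\Sigma$. Let $C_\tau$ be the normalization of
\[
R\bigl[(\varpi t^{-\xi_0})^{\pm1},\ t^\ell:\ell\in\tau^\vee\cap\Lambda\bigr].
\]
For the constants $\alpha$ above, $\alpha t^{-o(\alpha)}$ is a unit of $C_\tau$, because a power of it is one. Put
\[
E_\tau^\circ=C_\tau\bigl[x_it^{-\xi_i},\ f_jt^{-\eta_j}: i\leq m,\ j\leq a\bigr]\subset K(x)[\Lambda],
\]
and let $E_\tau$ be its normalization.

\subsection{Construction of the group}
We choose indices $j_1,\dots,j_r$ successively, and write $J_k=\{j_1,\dots,j_k\}$. Given $J_{k-1}$, let $j_k$ be an index $j$ with $v_j\notin M_{J_{k-1}}$ for which $\psi_{J_{k-1},j}$ is largest on $\tau$. Let $c_k\in\Lambda$ agree with this function on $\tau$. We stop, with $r=k-1$, if there is no such index or if the function vanishes on $\tau$. Put $c_k=0$ for $r<k\leq m$.

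Choose a basis $u_1,\dots,u_m$ of $M$ such that, for $k\leq r$, the vectors $u_1,\dots,u_k$ are a basis of $M_{J_k}$ and
\[
v_{j_k}=d_ku_k+v'_k,\qquad d_k=d(J_{k-1},j_k),\quad v'_k\in M_{J_{k-1}}.
\]
Define
\[
S_k=C_\tau\bigl[z_i,(1+t^{c_i}z_i)^{-1}:i\leq k\bigr],\qquad H=\Spec S_m.
\]
Then $H$ is a smooth group scheme over $C_\tau$, with law $z_k+z_k'+t^{c_k}z_kz_k'$. It has a homomorphism $g=(g_1,\dots,g_m)$ to the torus $\IG_m^m$, defined by
\[
g^{u_k}=1+t^{c_k}z_k.
\]

\begin{Lem}\label{Lem:radii}
Write $v_j=\sum_kb_{jk}u_k$.
\begin{enumerate}
\item We have $g^{b_{jk}u_k}-1\in t^{\omega_j}S_k$ for all $j$ and $k$. In particular, $h_j=t^{-\omega_j}(g^{v_j}-1)$ lies in $S_m$.
\item For $k\leq r$ and $j=j_k$, the polynomial $\Theta_k(z)=t^{-\omega_j}\bigl((1+t^{c_k}z)^{d_k}-1\bigr)$ lies in $zC_\tau[z]$, and one of its coefficients is a unit.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $J=J_{\min(k-1,r)}$. If $v_j\in M_J$, then $b_{jk}=0$. Otherwise $d=d(J,j)$ divides $b_{jk}$, and $c_k\geq\psi_{J,j}$ on $\tau$. The nonzero coefficients of $t^{-\omega_j}((1+t^{c_k}z)^d-1)$ are units times
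\[
t^{\,o\binom di+ic_k-\omega_j},
\]
and these exponents are nonnegative on $\tau$ by \eqref{Eq:psi}. Since $g^{du_k}-1$ divides $g^{b_{jk}u_k}-1$, this proves (1). In (2), the nonzero linear function $c_k$ on $\tau$ is the maximum of the finitely many forms in \eqref{Eq:psi}, so it equals one of them. The corresponding exponent vanishes on $\tau$.
\end{proof}

\begin{Prop}\label{Prop:action}
The substitution $x\mapsto gx$ defines actions of $H$ on $\Spec E^\circ_\tau$ and $\Spec E_\tau$ over $C_\tau$, with smooth action morphisms. For a field-valued point of either scheme at which all $x_it^{-\xi_i}$ are nonzero, the orbit map is quasi-finite.
\end{Prop}

\begin{proof}
The substitution acts on the generators by
\begin{equation}\label{Eq:action}
x_it^{-\xi_i}\mapsto g_i\,x_it^{-\xi_i},\qquad
f_jt^{-\eta_j}\mapsto g^{B_j}\bigl(f_jt^{-\eta_j}+h_j\,\alpha_jx^{A_j}t^{-\ell_j}\bigr).
\end{equation}
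Here $\alpha_jx^{A_j}t^{-\ell_j}$ is a unit times a monomial in the $x_it^{-\xi_i}$. So $H$ acts on $\Spec E_\tau^\circ$, and, being smooth, on the normalization. An action morphism is the composite of the automorphism $(g,x)\mapsto(g,gx)$ with the projection, hence is smooth.

Fix a point as in the statement. By \eqref{Eq:action}, the image of $z\in H$ under the orbit map determines all $g_i$ and $h_j$. For $k>r$ it thus determines $z_k=g^{u_k}-1$. For $k\leq r$ and $j=j_k$ we have
\[
\Theta_k(z_k)=g^{-v'_k}\bigl(h_j-t^{-\omega_j}(g^{v'_k}-1)\bigr),
\]
where $t^{-\omega_j}(g^{v'_k}-1)\in S_{k-1}$. By Lemma~\ref{Lem:radii}(2), there are finitely many choices for $z_k$ once $z_1,\dots,z_{k-1}$ are chosen.
\end{proof}

\section{Simultaneous resolution of finitely many binomials}\label{Sec:simultaneous}

Here either $R$ is a discrete valuation ring and $\varpi=\pi$ is a uniformizer, or $R=K$, in which case we omit $\varpi$ and $\xi_0$. We apply Section~\ref{Sec:YZ} to $X=\IA^m_R$ and the principal ideals $(\varpi)$, $(x_i)$, $(f_j)$. The part of $Z$ belonging to a cone $\tau$ is then $\Spec E_\tau[\epsilon_1^{-1},\dots,\epsilon_n^{-1}]$. We begin with an example showing the role of the roots and of the normalization.

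\begin{Ex}
In characteristic $p$, the curves $f_1=x-1$ and $f_2=xy^p-1$ are tangent at $(1,1)$; compare \cite[Example 5.3(2)]{AS}. On the cone $\xi=0$, $\eta_1\geq\eta_2$, we find $c_1=\eta_1$ and $c_2=\eta_2/p$. Substituting $x=1+t^{\eta_1}z_1$ and $y=1+t^{\eta_2/p}z_2$ gives
\[
f_1=t^{\eta_1}z_1,\qquad f_2=t^{\eta_2}\bigl(z_2^p+t^{\eta_1-\eta_2}z_1y^p\bigr).
\]
On $Z$ the second factors are units. The coordinate $z_2$ appears only after normalizing.
\end{Ex}

\subsection{Split arrangements}
A \emph{root} of an independent set $J$ is a homomorphism $\gamma\colon M_J\to\overline K^\times$ with $\gamma(v_j)=\lambda_j$ for $j\in J$. There are finitely many. We call the binomials \emph{split} if all roots take values in $K$. The hypothesis of Theorem~\ref{Main:C} implies this, since $eM_J\subset\sum_{j\in J}\IZ v_j$.

Put $\ell'_j=o(\alpha'_j)+\langle B_j,\xi\rangle$. An adapted pair is \emph{strongly adapted} if on every cone:
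\begin{itemize}
\item the forms $\eta_j,\ell_j,\ell'_j$ are totally ordered, for each $j$;
\item when $R\neq K$, the forms $\omega_j$ and $o(\gamma(v_j)/\lambda_j-1)$ are comparable, for each root $\gamma$ and each $j$ such that $\gamma(v_j)$ is defined and differs from $\lambda_j$.
\end{itemize}

\begin{Prop}\label{Prop:split}
Suppose that the binomials are split and that $(\Sigma,N)$ is strongly adapted. Let $y\in Z$ have cone $\tau$. Then there is a root $\gamma$ of $J_r$ such that $\cO_{Z,y}$ is a local ring of
\begin{equation}\label{Eq:G}
G=C_\tau\bigl[w_kt^{-c_k}\ (k\leq r),\ \ (w_kt^{-\langle u_k,\xi\rangle})^{\pm1}\ (k>r)\bigr],
\end{equation}
where $w_k=x^{u_k}/\gamma(u_k)-1$ for $k\leq r$ and $w_k=x^{u_k}$ for $k>r$. In particular, $Z$ is smooth over $C_\tau$ at $y$.
\end{Prop}

\begin{proof}
Let $\nu$ be a valuation of $F(\Lambda)$ whose ring $V$ dominates $\cO_{Z,y}$. By \eqref{Eq:cone}, if two forms are comparable on $\tau$, their order on $\tau$ is the order of the values of the corresponding monomials in $t$.

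Call $j$ \emph{active} if $\nu(t^{\omega_j})>0$, that is, if $\nu(f_j)>\nu(\alpha_jx^{A_j})$. For active $j$ we have
\begin{equation}\label{Eq:active}
\ell_j=\ell_j'\text{ on }\tau,\qquad x^{v_j}/\lambda_j\in1+t^{\omega_j}V.
\end{equation}
For the other $j$ we have $\eta_j\leq\ell_j,\ell_j'$ on $\tau$. By \eqref{Eq:psi}, the indices $j_1,\dots,j_r$ are active. Every active $j$ has $v_j\in M_{J_r}$, since otherwise $\psi_{J_r,j}\geq\omega_j/d(J_r,j)$ would not vanish on $\tau$.

\emph{Step 1: the root.} We construct $\gamma$ on $M_{J_k}$ inductively, such that
\begin{equation}\label{Eq:near}
x^{u_k}/\gamma(u_k)\in1+t^{c_k}V.
\end{equation}
Let $j=j_k$ and $\lambda=\lambda_j/\gamma(v'_k)$. Lemma~\ref{Lem:radii}(1) and induction give $x^{v_k'}/\gamma(v_k')\in1+t^{\omega_j}V$. With \eqref{Eq:active} this yields $\lambda x^{-d_ku_k}\in1+t^{\omega_j}V$. By Lemma~\ref{Lem:radii}(2), the polynomial
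\[
t^{-\omega_j}\bigl((1+t^{c_k}z)^{d_k}-\lambda x^{-d_ku_k}\bigr)
\]
lies in $V[z]$ and has a unit coefficient in positive degree. It is a product of linear factors over $F(\Lambda)$, because the binomials are split. If all its zeros had negative value, all its coefficients in positive degree would have larger value than the constant term. So it has a zero $z\in V$. Then $\gamma(u_k)=x^{u_k}(1+t^{c_k}z)$ is a $d_k$-th root of $\lambda$, and \eqref{Eq:near} holds because $\nu(t^{c_k})>0$.

\emph{Step 2: a section.} Define a point $\bar x$ of the torus over $K[\Lambda]$ by
\[
\bar x^{u_k}=\gamma(u_k)\quad(k\leq r),\qquad \bar x^{u_k}=t^{\langle u_k,\xi\rangle}\quad(k>r).
\]
By \eqref{Eq:near}, and since the $x_it^{-\xi_i}$ are units of $V$, we have $x=g\bar x$ for a $V$-point of $H$.

We claim that $\bar x$ defines a $C_\tau$-point of $\Spec E^\circ_\tau$. For $j\in J_r$, the element $\lambda_jt^{-\langle v_j,\xi\rangle}$ is a unit of $C_\tau$ by \eqref{Eq:active}. As $C_\tau$ is normal, $\gamma(u)t^{-\langle u,\xi\rangle}$ is a unit for all $u\in M_{J_r}$. So all $\bar x_it^{-\xi_i}$ are units.

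It remains to see that $f_j(\bar x)t^{-\eta_j}\in C_\tau$. If $j$ is not active, this holds for both terms of $f_j$. If $j$ is active, the element is a unit times $\alpha t^{-\omega_j}$, where $\alpha=\gamma(v_j)/\lambda_j-1\in K$. From $x=g\bar x$, Lemma~\ref{Lem:radii}(1) and \eqref{Eq:active} we get $\alpha\in t^{\omega_j}V$. Over a field this forces $\alpha=0$. Over a discrete valuation ring it forces $\alpha=0$ or $o(\alpha)\geq\omega_j$ on $\tau$. This proves the claim.

\emph{Step 3: the orbit.} The orbit map $H\to\Spec E_\tau^\circ$ of $\bar x$ is birational, and quasi-finite by Proposition~\ref{Prop:action}. Since $H$ is normal, it lifts to $\Spec E_\tau$, and the lift is an open immersion by Zariski's main theorem. Its image contains the center $y$ of $\nu$. Finally, $x=g\bar x$ identifies $H$ with an open subset of $\Spec G$.
\end{proof}

\subsection{Binomials over a perfect field}
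Let $K$ have characteristic $p$. Let $q(J,j)$ be the largest power of $p$ dividing $d(J,j)$, or $1$ if $p=0$. Let $N$ be the largest of these numbers. Define $\Sigma_{f,p}$ by the hyperplanes
\begin{equation}\label{Eq:hyperplanes}
\eta_j=\langle A_j,\xi\rangle,\quad\eta_j=\langle B_j,\xi\rangle,\quad\langle v_j,\xi\rangle=0,\quad\frac{\omega_j}{q(J,j)}=\frac{\omega_k}{q(J,k)},
\end{equation}
where in the last family $J$ is independent, $j<k$, and $v_j,v_k\notin M_J$.

\begin{Thm}\label{Thm:A}
If $K$ is perfect, the conclusions of Theorem~\ref{Main:A} hold for this fan $\Sigma_{f,p}$ and this integer $N$.
\end{Thm}

\begin{proof}
The least $i\geq1$ with $\binom{d(J,j)}i\neq0$ in $K$ is $q(J,j)$. Hence $\psi_{J,j}=\max(0,\omega_j)/q(J,j)$, and $(\Sigma,N)$ is strongly adapted. The $\Spec C_\tau$ glue to the toric variety $X_\Sigma$ with character lattice $\Lambda$. Since $K$ is perfect, the formation of $Z$ commutes with extension to $\overline K$, where the binomials are split. By Proposition~\ref{Prop:split}, the morphism $Z\to X_\Sigma$ is smooth.

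Let $\rho$ run over the primitive generators of the rays, and let $\widehat X\subset\IA^{\Sigma(1)}$ be the open set of the Cox construction, with coordinates $y_\rho$. By \cite[Definition 4.1]{GS}, we have $\cF_{\Sigma,\beta}=[\widehat X/G_\beta]$, where $G_\beta$ is the kernel of the surjection $\IG_m^{\Sigma(1)}\to\IG_m^n$ given by $\beta$. Equivalently,
\[
\cF_{\Sigma,\beta}=\bigl[(\widehat X\times\IG_m^n)/\IG_m^{\Sigma(1)}\bigr].
\]
Map $\widehat X$ to $X_\Sigma$ by $t^\ell=\prod_\rho y_\rho^{N\ell(\rho)}$, and let $\epsilon_i$ be the coordinates of $\IG_m^n$. The morphism $\cF_{\Sigma,\beta}\to\IA^n$ is then given by $s^\mu=\epsilon^\mu t^\mu$.

The morphism $(t,\epsilon)\colon Z\to X_\Sigma\times\IG_m^n$ is finite. Over the torus of $X_\Sigma$ it identifies $Z$ with the preimage of the graph. Thus $\widehat Z=Z\times_{X_\Sigma}\widehat X$ is finite over $\widehat X\times\IG_m^n$ and agrees with the preimage of the graph over the torus of $\widehat X$. It is also smooth over $\widehat X$, so it is normal and the part over the torus is dense. Hence it is the normalized proper transform, and $\cY=[\widehat Z/\IG_m^{\Sigma(1)}]$.

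Since $\widehat Z\to\widehat X$ is smooth, the $y_\rho$ define smooth divisors with normal crossings on the smooth scheme $\widehat Z$. Each $x_i$ and each $f_j$ is a unit times a monomial in the $y_\rho$.

In the last family of \eqref{Eq:hyperplanes} we have $|J|<m$ and $j,k\notin J$, so there are at most $h$ hyperplanes in all. They give at most $2^h$ maximal cones, each contributing one affine chart. Every ray is cut out by $n-1$ hyperplanes taken from these and the $n$ coordinate hyperplanes.
\end{proof}

\subsection{Binomials over a discrete valuation ring}

\begin{Thm}\label{Thm:C}
Let $f_1,\dots,f_a$ be split binomials over an excellent discrete valuation ring $R$, and let $U$ be as in Theorem~\ref{Main:C}. There is a projective birational morphism $Y''\to\IP^m_R$, which is an isomorphism over $U$, such that $Y''$ is regular, $Y''\setminus U$ is a simple normal crossings divisor, and the pair is log smooth over $R$.
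\end{Thm}

\begin{proof}
Apply Section~\ref{Sec:YZ} to $\IP^m_R$ and the ideals of $\pi$, of the coordinate hyperplanes, and of the homogenized $f_j$. On each standard affine chart one ideal is trivial. There we are in the previous situation, for a facet of the orthant, and $Z$ has an extra factor $\IG_m$. Choose $N$ and a fan $\Sigma$ cut out by hyperplanes which are strongly adapted on each of these facets.

The ring $C_\tau$ is spanned over $R$ by the monomials $\pi^it^\ell$ with $i\xi_0+\ell\geq0$ on $\tau$, so it is toroidal by (T2). By Proposition~\ref{Prop:split}, so is $Z$. Proposition~\ref{Prop:torify} and (T4) give $Y''\to Y'\to Y$ with all the required properties except log smoothness.

Let $y\in Y$, and let $G$ be the ring \eqref{Eq:G} at $\tilde y$. It is \emph{toric}, by which we mean that it is spanned over $R$ by a monoid of Laurent monomials in $\pi,w,t$ containing $\pi$. Invert those of its monomials that are units at $\tilde y$. A homogeneous element of $G\setminus\fn$ has such a monomial among its terms, so it is a unit times an element of degree zero. By Observation~\ref{Obs:graded}, $\cB_y$ is obtained from $G$ by inverting elements of degree zero. Hence $\cO_{Y,y}$ is a local ring of the toric ring $G_0$, and every $\cJ_{\ell,y}$ is generated by monomials in $\pi$ and $w$. In particular, $D$ lies in the toric boundary.

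It follows that the local rings of $Y'$ over $y$ are local rings of toric rings. By (T1), the ideal blown up in (T4) is again generated by monomials, so the same holds for $Y''$. As $Y''$ is regular, the monoid at a point is isomorphic to $\IN^k\oplus\IZ^{m+1-k}$. Thus $Y''$ is locally an open subset of
\[
\Spec R[y_1,\dots,y_k,y_{k+1}^{\pm1},\dots,y_{m+1}^{\pm1}]/(y^b-\pi).
\]
The vector $b$ is primitive, since $\pi$ belongs to a basis of the lattice of monomials. The boundary consists of some of the divisors $y_i=0$, including all those with $i\leq k$ and $b_i>0$. This is log smooth by the chart criterion \cite[Theorem 3.5]{KatoLog}.
\end{proof}

\begin{Ex}\label{Ex:unbounded}
Let $f=x^{p^e}-1\in\IZ_p[x]$. Let $Y\to\IA^1_{\IZ_p}$ be proper and birational, and suppose that every local ring of $Y$ has a chart for some divisor containing the preimage of $V(f)$. This covers log resolutions. By Step 2 of Proposition~\ref{Prop:torify}, it also covers $Y_\Sigma$ whenever $Z$ is toroidal. We claim that $\ord_E(f)/\ord_E(p)$ takes at least $e-1$ values on the components $E$ of the special fiber.

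For $1\leq k<e$ put $d=p^{k-1}(p-1)$. Let $\nu_k$ be the monomial valuation with $\nu_k(x-1)=1$ and $\nu_k(p)=d$. Its residue field is $\IF_p(w)$, where $w$ is the residue of $(x-1)^d/p$. The cyclotomic factors $\Phi_{p^i}$ of $f$, $i\geq1$, are Eisenstein in $x-1$ with constant term $p$. Therefore
\[
\nu_k(f)/\nu_k(p)=e-k+\tfrac p{p-1},
\]
and $(x-1)^d/\Phi_{p^e}$ and $\Phi_{p^k}/\Phi_{p^e}$ have residues $w$ and $w+1$.

Suppose that $\nu_k$ is centered at a closed point of $Y$. Its residue field is $\IF_p$, and it has a chart of rank at most two on which $\nu_k$ is nonzero. By (T1), the two functions are units times monomials with exponents in the kernel of $\nu_k$, which has rank at most one. This is impossible, since $w$ and $w+1$ are multiplicatively independent. So each $\nu_k$ is a divisor of $Y$, and the claim follows.
\end{Ex}

\section{Generic points of strata}\label{Sec:generic}

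If the binomials are not split, the section used in Proposition~\ref{Prop:split} need not exist. We replace it by a statement about generic points, which holds in the general setup of Section~\ref{Sec:YZ}.

A valuation $\nu$ of $F$ has \emph{no transcendence defect} over $K$ if $\trdeg(F/K)$ is the sum of the rational rank of $\nu(F^\times)/\nu(K^\times)$ and the transcendence degree of the residue field extension. A valued field is \emph{defectless} if every finite extension of its henselization has degree $ef$, the product of the ramification index and the residue degree. The stability theorem \cite[Theorem 1.1]{Kuhlmann} states that a finitely generated extension without transcendence defect of a defectless field is defectless.

\begin{Lem}\label{Lem:uniformize}
Let $\nu$ be a valuation of $F$ without transcendence defect over $K$, with ring $V\supset R$ and value group $\Gamma\cong\IZ^r$. Let $\chi\colon\Gamma\to F^\times$ be a homomorphic section of $\nu$. Every finite subset of $V$ lies in a local ring $O$, essentially of finite type over $R$, dominated by $V$ and with fraction field $F$, for which $\chi$ restricts to a chart on some monoid $P$ with $P^\gp=\Gamma$.
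\end{Lem}

\begin{proof}
The ring $V\cap K$ is a localization of $R$. It has finite normalization in every finite extension, so $K$ is defectless. Lift a transcendence basis of the residue field extension and adjoin it to $K$. The valuation ring $R_0$ of the resulting field is a field, or is discrete with a uniformizer $\pi\in K$. Next adjoin elements whose values form a basis of $(\Gamma/\nu(K^\times))\otimes\IQ$. We get a field $F_0$ with $F/F_0$ finite. The monomials in these last elements, and in $\pi$ if present, give a section $\chi_0$ on the value group $\Gamma_0$ of $F_0$. The residue field $k_0$ of $F_0$ is that of $R_0$.

Let $Q\subset(\Gamma_0)_{\geq0}$ run over the directed set of monoids that generate $\Gamma_0$ and contain $\nu(\pi)$, if $\pi$ is present. Let $A_Q$ be the localization of $R_0[\chi_0(Q)]$ at the center of $\nu$. It has dimension $r$ and maximal ideal $Q^+A_Q$, so it is normal by (T1). A nonzero element of $R_0[\chi_0(\Gamma_0)]$ is a sum of units times monomials of distinct values. For large $Q$, the monomial of least value divides the others. Hence the union of the $A_Q$ is the valuation ring of $F_0$, and the union of the henselizations $A_Q^h$ is the valuation ring of $F_0^h$.

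By the stability theorem, $[F^h:F_0^h]=ef$. Choose $e$ elements of $F$ whose values represent $\Gamma/\Gamma_0$, and $f$ units of $V$ whose residues are a basis over $k_0$, each list containing $1$. Their products $b_i$ form a basis of $F^h$ over $F_0^h$, and $\nu(\sum c_ib_i)=\min\nu(c_ib_i)$ for $c_i\in F_0^h$.

Let $P$ be the saturation of $Q$ in $\Gamma$. For $\gamma\in\Gamma$, let $B^\gamma$ be the $A_Q^h$-module generated by those $\chi_0^\eta b_i$, $\eta\in\Gamma_0$, whose value lies in $\gamma+P$. It is finite by Gordan's lemma. By the formula for $\nu$, any given nonzero $b\in F^h$ lies in $B^{\nu(b)}$ for large $Q$. Take $Q$ so large that this holds for all $b_ib_j$ and for $\chi^{\pm\gamma}$, with $\gamma$ in a basis of $\Gamma$. Then $B^\gamma B^{\gamma'}\subset B^{\gamma+\gamma'}$. So $B=B^0$ is a ring, and $B^\gamma=\chi^\gamma B$.

The domain $B$ is finite over $A_Q^h$, hence local of dimension $r$. Every generator $\chi_0^\eta b_i$ of $B$ of positive value lies in $P^+B$. So $B/P^+B$ is spanned over $k_0$ by the $f$ chosen units. It surjects onto the residue field of $V$, which has degree $f$, and therefore it is a field. Thus $P$ is a chart for $B$, and $B$ is normal.

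For large $Q$, the fraction field of $B$ is $F\cdot\Frac A_Q^h$. Then $B$ is the integral closure of $A_Q^h$ in this field. In other words, $B=O^h$, where $O$ is the localization, at the center of $\nu$, of the integral closure of $A_Q$ in $F$. By faithful flatness, $\chi(P)\subset O$ and $P$ is a chart for $O$. Finally, the union of these rings $O$ is $V$.
\end{proof}

For $y\in Y_\Sigma$ put
\[
\delta(y)=\dim\cO_{Y_\Sigma,y}-\dim\tau(y).
\]
If $\Sigma'$ subdivides $\Sigma$ and $y'\in Y_{\Sigma'}$ lies over $y$, then
\begin{equation}\label{Eq:delta}
\delta(y)\leq\delta(y').
\end{equation}
Indeed, $k(y')$ is algebraic over the field generated over $k(y)$ by the $s^\mu$ with $\mu\in\tau(y')^\perp$, and those with $\mu\in\tau(y)^\perp$ lie in $k(y)$. So $\trdeg(k(y')/k(y))\leq\dim\tau(y)-\dim\tau(y')$, and the dimension formula gives \eqref{Eq:delta}.

\begin{Prop}\label{Prop:generic}
There is a fan $\Sigma$ such that $Y_\Sigma$ is toroidal at all points with $\delta\leq0$, and at all but finitely many points with $\delta=1$.
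\end{Prop}

\begin{proof}
Let $W_\Sigma$ be the set of non-toroidal points with $\delta\leq0$. The toroidal locus is open, the sets $\{\tau(y)=\tau\}$ are locally closed, and $\{\dim\cO_y>d\}$ is a union of closed sets. So $W_\Sigma$ is closed in the constructible topology, which is compact Hausdorff. By \eqref{Eq:delta} and Lemma~\ref{Lem:ascend}, the $W_\Sigma$ form an inverse system. If none is empty, there is a compatible family of points $y_\Sigma\in W_\Sigma$. Write $O_\Sigma$ for their local rings and $V$ for the union. Fix generators $s_i$ in the ring $O_{\Sigma_0}$ belonging to the undivided orthant.

Let $\nu$ be any valuation of $F$ dominating $V$, and let $r$ be the rank of the group generated by the $\nu(s_i)$. Take a basis of the lattice of $\mu$ with $\nu(s^\mu)=0$. For fine $\Sigma$, these forms have constant sign on each cone, so they vanish on $\tau(y_\Sigma)$ by \eqref{Eq:cone}. Thus $\dim O_\Sigma\leq\dim\tau(y_\Sigma)\leq r$. Abhyankar's inequality
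\[
\operatorname{rat.rk}\nu+\trdeg\bigl(k(\nu)/k(y_\Sigma)\bigr)\leq\dim O_\Sigma
\]
now shows that $\operatorname{rat.rk}\nu=r=\dim O_\Sigma$ and that $k(\nu)$ is algebraic over $k(y_\Sigma)$. By the dimension formula, $\nu$ has no transcendence defect over $K$.

A normal local domain that is not a valuation ring is dominated by a valuation of its fraction field with transcendental residue extension \cite[Chapter VI, \S5]{ZS}. Hence $V$ is the valuation ring of $\nu$.

By Lemma~\ref{Lem:uniformize}, there is a ring $O\supset O_{\Sigma_0}$ with a chart $\chi$, in which all $s_i/\chi^{\nu(s_i)}$ are units. The $\nu(s_i)$ generate a subgroup of finite index in $\Gamma$, so the divisor of this chart is the zero set of $s_1\cdots s_n$. For fine $\Sigma$ we have $O\subset O_\Sigma$. Then $O_\Sigma$ is a local ring of the normalization of $O[s^\mu:\mu\in\tau(y_\Sigma)^\vee\cap\IZ^n]$. It is toroidal by (T2), a contradiction.

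So some $W_\Sigma$ is empty. A non-toroidal point of $Y_\Sigma$ with $\delta=1$ and cone $\tau$ is then a generic point of the locally closed set of non-toroidal points with cone $\tau$. There are finitely many of these.
\end{proof}

\section{Binomial ideals}\label{Sec:ideals}

We now combine the group action with Proposition~\ref{Prop:generic}. To leave the complement of $V(I)$ unchanged, we add $I$ to the ideals $(x_i)$ and $(f_j)$.

\begin{Thm}\label{Thm:B}
Let $R$ be a field or an excellent Dedekind domain. A nonzero ideal $I\subset R[x_1,\dots,x_m]$ generated by products of binomials has a log resolution.
\end{Thm}

\begin{proof}
Choose finitely many generators of the form $\prod_jf_j^{e_j}$, with binomials $f_1,\dots,f_a$.

\emph{Step 1: the fan.} Apply Proposition~\ref{Prop:generic} to $\IA^m_R$ and the ideals
\[
(x_i)+I,\qquad(f_j)+I,\qquad I,
\]
with coordinates $\xi_i,\eta_j,\theta$. We get a fan $\Sigma_1$ and finitely many non-toroidal points with $\delta=1$. Choose $\varpi\neq0$ in $R$ which lies in every nonzero prime of $R$ below one of these points, and which is divisible by the $\alpha_j$ and by the binomial coefficients in \eqref{Eq:psi}. Add $(\varpi)$ to the list, with coordinate $\xi_0$, so that $n=m+a+2$. Proposition~\ref{Prop:generic} gives a fan $\Sigma_2$ for the longer list.

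Choose $N$ and a fan $\Sigma$, cut out by hyperplanes, such that:
\begin{itemize}
\item $\Sigma$ subdivides both $\Sigma_2$ and $\IR_{\geq0}\times\Sigma_1$;
\item $(\Sigma,N)$ is adapted over $R_\fp$ for every prime $\fp$;
\item the forms $\theta-\xi_i$ for $i\geq1$, the forms $\theta-\eta_j$, and the forms $\sum e_j\eta_j-\theta$ attached to the generators of $I$ have constant sign on each cone.
\end{itemize}
The second requirement is a finite one, because it is the same for all $\fp\not\ni\varpi$. By \eqref{Eq:delta} and Lemma~\ref{Lem:ascend}, the scheme $Y=Y_\Sigma$ is toroidal at a point $y$ over $\fp$ whenever
\begin{equation}\label{Eq:good}
\delta(y)\leq0,\qquad\text{or}\qquad\varpi\notin\fp\ \text{ and }\ \delta(y)\leq\dim R_\fp.
\end{equation}

\emph{Step 2: the local ring.} Let $y\in Y$ be arbitrary, with image $\fp$ and cone $\tau$. We will show that $Z$ is toroidal at $\tilde y$. Replace $R$ by $R_\fp$. The inclusions $I\subset(x_i)+I$, $I\subset(f_j)+I$ and $\prod((f_j)+I)^{e_j}\subset I$ show, by \eqref{Eq:cone}, that the forms in the third requirement are nonnegative on $\tau$. Hence $E_\tau$ contains
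\[
It^{-\theta},\qquad((x_i)+I)t^{-\xi_i},\qquad((f_j)+I)t^{-\eta_j}.
\]
Choose the local generators $s_k$ at $y$ among the elements of the ideals $\cI_k$ of our list. Near $\tilde y$, the scheme $Z$ is given by the integral closure in $F(\Lambda)$ of
\[
R\bigl[x,\ \cI_k/s_k,\ \epsilon_k^{\pm1},\ s^\mu:\mu\in\tau^\vee\cap\IZ^n\bigr].
\]
Since $s^\mu=\epsilon^\mu t^\mu$, this closure is $E_\tau$ with the $\epsilon_k$ inverted. So $\tilde y$ and its generizations may be viewed as points of $\Spec E_\tau$. The boundary is pulled back from $C_\tau$.

\emph{Step 3: two translations.} The substitution $x_i\mapsto x_i+t^\theta z_i$ defines an action of $\IG_a^m$ on $\Spec E_\tau$ over $C_\tau$, because $\theta\geq\xi_i,\eta_j$ on $\tau$. Let $y_1$ be the generic translate of $\tilde y$ under this action. At $\tilde y$, the ideal $I$ is generated by $t^\theta$ and $(x_i)+I$ is generated by $t^{\xi_i}$. So one of the two coefficients of
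\[
x_it^{-\xi_i}+t^{\theta-\xi_i}z_i
\]
is a unit there. Consequently all $x_it^{-\xi_i}$ are nonzero at $y_1$.

Let $y_2$ be the generic translate of $y_1$ under $H$. The points $\tilde y,y_1,y_2$ have the same image $b\in\Spec C_\tau$. The orbit map of $y_1$ is quasi-finite by Proposition~\ref{Prop:action}, so
\[
\trdeg\bigl(k(y_2)/k(b)\bigr)\geq m.
\]

\emph{Step 4: counting dimensions.} The prime $b$ is graded, because $\tilde y$ is. Homogeneous units of $C_\tau$ with linearly independent degrees therefore have algebraically independent images in $k(b)$ over $k(\fp)$. There are such units in the degree $\xi_0$ and in all degrees in $\tau^\perp\cap\Lambda$. Moreover, $\xi_0\notin\tau^\perp$ if $\varpi\in\fp$. So $\trdeg(k(b)/k(\fp))$ is at least $n-\dim\tau$, and at least $n-\dim\tau+1$ if $\varpi\in\fp$. The dimension formula gives
\[
\dim\cO_{Z,y_2}=\dim R_\fp+m+n-\trdeg\bigl(k(y_2)/k(\fp)\bigr)\leq
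\begin{cases}\dim\tau&\text{if }\varpi\in\fp,\\ \dim\tau+\dim R_\fp&\text{if }\varpi\notin\fp.\end{cases}
\]
The image of $y_2$ in $Y$ has cone $\tau$, and by going down its local ring has dimension at most $\dim\cO_{Z,y_2}$. So it satisfies \eqref{Eq:good}. By Lemma~\ref{Lem:ascend}, $Z$ is toroidal at $y_2$. By Lemma~\ref{Lem:translate}, it is toroidal at $y_1$ and then at $\tilde y$.

\emph{Step 5: conclusion.} Proposition~\ref{Prop:torify} and (T4) give projective birational morphisms $Y''\to Y'\to Y\to\IA^m_R$. The scheme $Y''$ is regular, the preimage of $V(\varpi I)$ is a simple normal crossings divisor, and $I\cO_{Y''}$ is invertible.

Outside $V(I)$, the only nontrivial ideal of the list is $(\varpi)$. Only one ray of the orthant is involved there, so $Y\to\IA^m_R$ is an isomorphism. On this regular open set the divisorial ideals $\cJ_\ell$ are invertible. Its boundary is a regular divisor, so monomial ideals are invertible as well. Hence the other two morphisms are also isomorphisms outside $V(I)$.
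\end{proof}

The hypothesis on the Dedekind domain cannot be weakened.

\begin{Prop}\label{Prop:converse}
Let $R$ be a Dedekind domain over which every nonzero binomial ideal has a log resolution. Then $R$ is excellent.
\end{Prop}

\begin{proof}
A Dedekind domain is excellent if its integral closure in every finite purely inseparable extension $K'$ of $K$ is finite \cite[7.6--7.8]{EGA}. Write $K'=K(\lambda_1^{1/q},\dots,\lambda_m^{1/q})$, with $\lambda_i\in R$ and $q$ a power of the characteristic. Let $Y$ be a log resolution of $I=(x_1^q-\lambda_1,\dots,x_m^q-\lambda_m)$. The generic fiber of $V(I)$ is a single point with residue field $K'$. So some component $E$ of the preimage of $V(I)$ has a function field containing $K'$. As $E$ is regular, the integral closure of $R$ in $K'$ lies in $\Gamma(E,\cO_E)$. This is a finite $R$-module, since $E$ is proper over the finite $R$-scheme $V(I)$.
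\end{proof}

\begin{thebibliography}{KKMS}

\bibitem[AdJ]{AdJ} D.~Abramovich and A.~J.~de Jong, \emph{Smoothness, semistability, and toroidal geometry}, J. Algebraic Geom. \textbf{6} (1997).

\bibitem[AQ]{AQ} D.~Abramovich and M.~H.~Quek, \emph{Logarithmic resolution via multi-weighted blow-ups}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024), Art.~15.

\bibitem[AS]{AS} D.~Abramovich and B.~Schober, \emph{Desingularization of binomial varieties using toric Artin stacks}, arXiv:2208.08951.

\bibitem[AT]{AT} D.~Abramovich and M.~Temkin, \emph{Torification of diagonalizable group actions on toroidal schemes}, J. Algebra \textbf{472} (2017).

\bibitem[ALT]{ALT} K.~Adiprasito, G.~Liu and M.~Temkin, \emph{Semistable reduction in characteristic 0}, arXiv:1810.03131.

\bibitem[BM]{BM} E.~Bierstone and P.~D.~Milman, \emph{Desingularization of toric and binomial varieties}, J. Algebraic Geom. \textbf{15} (2006), 443--486.

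\bibitem[Bl]{Blanco} R.~Blanco, \emph{Desingularization of binomial varieties in arbitrary characteristic}, Parts I and II, arXiv:0902.2887 and arXiv:1009.0636.

\bibitem[CP]{CP} V.~Cossart and O.~Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra \textbf{529} (2019).

\bibitem[DG]{DG} C.~De Concini and G.~Gaiffi, \emph{Projective wonderful models for toric arrangements}, arXiv:1608.08746.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES \textbf{24} (1965).

\bibitem[GS]{GS} A.~Geraschenko and M.~Satriano, \emph{Toric stacks I: The theory of stacky fans}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem[GI]{GI} O.~Goldman and N.~Iwahori, \emph{The space of $\mathfrak p$-adic norms}, Acta Math. \textbf{109} (1963).

\bibitem[GPT]{GPT} P.~D.~Gonz\'alez P\'erez and B.~Teissier, \emph{Embedded resolutions of non necessarily normal affine toric varieties}, C. R. Math. Acad. Sci. Paris \textbf{334} (2002).

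\bibitem[Hu]{Hu} Y.~Hu, \emph{A compactification of open varieties}, Trans. Amer. Math. Soc. \textbf{355} (2003).

\bibitem[Ka1]{KatoLog} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.

\bibitem[Ka2]{Kato} K.~Kato, \emph{Toric singularities}, Amer. J. Math. \textbf{116} (1994), 1073--1099.

\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[KK]{KK} H.~Knaf and F.-V.~Kuhlmann, \emph{Abhyankar places admit local uniformization in any characteristic}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005).

\bibitem[Ku]{Kuhlmann} F.-V.~Kuhlmann, \emph{Elimination of ramification I: The generalized stability theorem}, Trans. Amer. Math. Soc. \textbf{362} (2010), arXiv:1003.5678.

\bibitem[Li]{Li} L.~Li, \emph{Wonderful compactification of an arrangement of subvarieties}, Michigan Math. J. \textbf{58} (2009).

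\bibitem[Ni]{Niziol} W.~Nizio\l, \emph{Toric singularities: log-blow-ups and global resolutions}, J. Algebraic Geom. \textbf{15} (2006), 1--29.

\bibitem[PS]{PS} A.~Perry and S.~Schreieder, \emph{Resolution of singularities in large characteristic}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem[Tei]{Teissier} B.~Teissier, \emph{Valuations, deformations, and toric geometry}, in: Valuation theory and its applications II, Fields Inst. Commun. 33, 2003.

\bibitem[Tem]{Temkin} M.~Temkin, \emph{Inseparable local uniformization}, J. Algebra \textbf{373} (2013).

\bibitem[Tev]{Tevelev} J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007).

\bibitem[Ti]{Tian} C.~Tian, \emph{Resolution of singularities in positive characteristic: Frobenius--Hasse towers and exceptional-history descent}, arXiv:2608.20066.

\bibitem[WW]{WW} W.~C.~Waterhouse and B.~Weisfeiler, \emph{One-dimensional affine group schemes}, J. Algebra \textbf{66} (1980).

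\bibitem[ZS]{ZS} O.~Zariski and P.~Samuel, \emph{Commutative algebra}, Vol.~II, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
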